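\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Condition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tn}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\rem}{\noindent\textbf{Remark.}\ }

\begin{document}

\begin{center}
{\Large\bf Exponential decay laws for all times\\[1mm] and arbitrary multiplicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the reduced evolution $Pe^{-itH}P$ of an unstable quantum system obeys an exponential law uniformly in time. In a Fourier--Stieltjes norm, its distance from the contraction semigroups equals the size of the regeneration amplitude, up to universal constants and for any dimension of $\Ran P$. In particular, the Markov approximation holds for all times, with an error bounded by a universal multiple of the first moment of the memory kernel. We deduce a resonance theory from Mourre's inequality in which the remainder need not be compact. Without any small coupling, the local dynamics is generated by a single non-self-adjoint operator, up to errors that are uniform in time and independent of the number and the widths of the resonances. In perturbation theory, eigenvalues of finite or infinite multiplicity obey an exponential law with the optimal error $O(\kappa^2)$, and no Golden Rule condition is needed.
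\end{abstract}

\section{Introduction and results}\label{sec1}

An unstable quantum system is specified by a Hamiltonian $H$ on a Hilbert space $\mc H$ and by the orthogonal projection $P=1-\bar P$ onto its undecayed states. What is observed is the reduced evolution
\begin{equation}\label{red}
u(t)=Pe^{-itH}P\,,\qquad(t\geqslant0)\,,
\end{equation}
acting on $\Ran P$. It is common practice to replace it by an exponential $e^{-ith}$ and to call the complex eigenvalues of $h$ resonances. For semibounded $H$ this is exact only if nothing decays \cite{Ex}. A theory of resonances must therefore produce $h$ together with an error bound. The bound should hold for all $t\geqslant0$, because the lifetimes are not known in advance and may be spread over many scales.

For a simple embedded eigenvalue perturbed by $\kappa V$ this has been achieved, first by spectral deformation \cite{Hu} and then under smoothness assumptions \cite{Or,SW,MS,JN1,CGH}. Cattaneo, Graf and Hunziker \cite{CGH}, whose paper is our starting point, derived the law from Mourre's inequality \cite{Mo} and the Fermi Golden Rule condition. Jensen and Nenciu \cite{JN1} obtained an error $O(\kappa^2)$ without the latter; see also \cite{CJN}. The non-analytic results on finite multiplicity in \cite{Or,MS,JN2,KM} impose conditions on the splitting or on the widths. For infinite multiplicity there is the weak coupling limit of Davies \cite{Da}, which is confined to times $O(\kappa^{-2})$, and there are models which a symmetry reduces to simple eigenvalues \cite{ABBFR}. Outside perturbation theory, Martinez, Ramond and Sj\"ostrand \cite{MRS} defined clusters of boundedly many resonances for smooth semiclassical potentials. Bony, Michel and Ramond \cite{BMR} proved that truncating such a potential changes the local dynamics by $O(\hbar^\infty)$ for all times. They use resolvent bounds specific to that setting, and they point out that their theorem has no counterpart for bound states.

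The usual strategy is to locate the resonances first and to estimate the evolution afterwards. We construct $h$ directly from the dynamics, so that no estimate involves the number of resonances, their spacing or their widths. This gives a necessary and sufficient condition for the exponential law, which we then verify in Mourre theory.

We begin with the norms in which errors are measured. All semigroups are strongly continuous. For operator valued functions $f(t)$ and $d(t,s)$ of $t,s\geqslant0$ we put
\begin{align*}
\tn f&=\inf\bigl\{\|B'\|\|B\|\ :\ f(t)=B'U(t)B\bigr\}\,,\\
\tn d&=\inf\bigl\{\|B'\|\|X\|\|B\|\ :\ d(t,s)=B'U'(t)XU(s)B\bigr\}\,,
\end{align*}
where $U$, $U'$ are contraction semigroups on auxiliary Hilbert spaces and $B,B',X$ are bounded. By Sz.-Nagy's dilation theorem \cite{SF}, $U$ and $U'$ may be taken to be unitary groups. The triangle inequality follows by forming direct sums. Clearly
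\[
\sup_{t\geqslant0}\|f(t)\|\leqslant\tn f=\tn{f^*}\,,\qquad
\tn{f(t+s)}\leqslant\tn f\,,\qquad
\tn{f(t)g(s)}\leqslant\tn f\,\tn g\,.
\]
Thus an estimate in $\tn\cdot$ is in particular uniform in time. The function (\ref{red}) has $\tn u=1$. The \emph{regeneration amplitude} of a function $u$ is
\[
\partial u(t,s)=u(t+s)-u(t)u(s)\,.
\]
For (\ref{red}) it equals $Pe^{-itH}\bar Pe^{-isH}P$, the amplitude for having decayed at time $s$ and being undecayed again at time $s+t$. It is the classical obstruction to an exact exponential law \cite{FGR}. Our main result is that it is also the only obstruction to an approximate one.

\begin{thm}\label{thm1}
Let $u(t)$, $t\geqslant0$, be bounded operators on a Hilbert space $\mc S\neq\{0\}$, with $u(0)=1$.
\begin{itemize}
\item[a)] If $\tn u=1$, then
\begin{equation}\label{main}
\tfrac13\,\tn{\partial u}\ \leqslant\ \inf_Z\,\tn{u-Z}\ \leqslant\ 60\,\tn{\partial u}\,,
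\end{equation}
where $Z$ ranges over the contraction semigroups on $\mc S$.
\item[b)] If $\tn u<M$ and $\tn{\partial u}<\ep\leqslant1/(8M)$, then there is a semigroup $Z$ on $\mc S$ with $\tn{u-Z}\leqslant20M^2\ep$.
\end{itemize}
\end{thm}

This is an analogue for contraction semigroups of the stability theorems of Kazhdan \cite{Ka} and Johnson \cite{Jo} for amenable groups and algebras. The proof is different, since their averaging requires inverses. The regeneration amplitude is controlled by the memory kernel, which gives the following form of the Markov approximation.

\begin{thm}\label{thm2}
Let $H=H_0+V$, where $H_0$ is self-adjoint and commutes with $P$, and $V$ is bounded and symmetric with $PVP=\bar PV\bar P=0$. Let $\Sigma(t)=PVe^{-itH_0}VP$. There is a contraction semigroup $e^{-ith}$ on $\Ran P$ such that
\begin{equation}\label{markov}
\sup_{t\geqslant0}\|Pe^{-itH}P-e^{-ith}\|\ \leqslant\ \tn{Pe^{-itH}P-e^{-ith}}\ \leqslant\ 250\int_0^\infty t\,\|\Sigma(t)\|\,dt\,.
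\end{equation}
\end{thm}

Nothing is assumed about the dimension of $\Ran P$ or the spectrum of $H_0P$. The first moment is the only one that could stand on the right, as one sees by rescaling $H$.

We turn to Mourre theory. Multiple commutators $\ad_A^{(k)}(H)=[\ad_A^{(k-1)}(H),A]$ are understood as in \cite{CGH}, and $E_\Delta(H)$ denotes a spectral projection.

\begin{con}\label{con}
\begin{itemize}
\item[a)] $H$ and $A$ are self-adjoint, $e^{isA}$ leaves the domain of $H$ invariant, and the commutators $\ad_A^{(k)}(H)$, $(k=1,\ldots,\nu)$, exist as $H$-bounded operators.
\item[b)] For a bounded open interval $\Delta$, some $\theta>0$ and some bounded self-adjoint $K$,
\begin{equation}\label{mourre}
E_\Delta(H)\bigl(i[H,A]-\theta-K\bigr)E_\Delta(H)\geqslant0\,.
\end{equation}
\end{itemize}
\end{con}

We do not require $K$ to be compact. Fix a compact interval $I\subset\Delta$ and functions $\varphi_0,\varphi_1,\varphi_2\in C_0^\infty(\Delta;[0,1])$ with $\varphi_0=1$ on $I$ and $\varphi_{j+1}=1$ on the support of $\varphi_j$. Put
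\[
\ell(x)=x\varphi_2(x)-i\bigl(1-\varphi_1(x)\bigr)\,,\qquad\chi_R=1_{|A|\leqslant R}\,.
\]
The bounded operator $\ell(H)$ coincides with $H$ at energies in $I$ and absorbs energies outside $\Delta$. The next theorem supplies a substitute for the spectrally deformed Hamiltonian. It involves no coupling constant.

\begin{thm}\label{thm3}
Let Condition \ref{con} hold with $\nu\geqslant n+13$, $n\geqslant1$, and let $g\in C_0^\infty(\mathbb R)$ be supported in $I$. There are constants $c,C,R_0>0$, depending only on $\nu,\theta,\ell,g$ and on bounds for $\|K\|$ and $\|\ad_A^{(k)}(H)(H+i)^{-1}\|$, with the following property. For every $R\geqslant R_0$ such that $\|K(1-\chi_{R/2})\|\leqslant\theta/8$ there is a bounded operator $h$ on $\mc H$ with $\sup_{t\geqslant0}\|e^{-ith}\|\leqslant CR^2$ and
\begin{gather}
\bigl\|h-\bigl(\ell(H)-i(1-\chi_R)\bigr)\bigr\|\leqslant CR^{-n}\,,\label{gen}\\
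\sup_{t\geqslant0}\,\bigl\|\chi_{R/4}\bigl(e^{-itH}-e^{-ith}\bigr)g(H)\chi_{R/4}\bigr\|\leqslant CR^{-n}\,.\label{dyn}
\end{gather}
If $K$ is compact, then all large $R$ are admissible, and the spectrum of $h$ in $\Im z\geqslant-c/R$ consists of finitely many eigenvalues of finite algebraic multiplicity.
\end{thm}

\rem The point is the uniformity of the constants over families of Hamiltonians. The operator $\ell(H)-i(1-\chi_R)$ is a Hamiltonian with a complex absorbing potential, as studied in \cite{St}. In general it cannot itself serve as $h$. Indeed, its eigenvectors with real eigenvalue lie in $\Ran\chi_R$, so it destroys every bound state of $H$ which does not. The theorem says that a correction of size $R^{-n}$ repairs all such defects at once and for all times.

\medskip

In perturbation theory the semigroup can be made to act on the unperturbed states alone.

\begin{thm}\label{thm4}
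Let $P$ be an orthogonal projection commuting with $H$, such that $P=PE_I(H)$ and $A^4P$ is bounded. Let Condition \ref{con} hold with $\nu=4$ and $K=-c_0P$ for some $c_0\geqslant0$. Let $H_\kappa=H+\kappa V$, where $V$ is symmetric and $\ad_A^{(k)}(V)$, $(k=0,\ldots,4)$, are $H$-bounded. For small $\kappa$ there is a contraction semigroup $e^{-ith_\kappa}$ on $\Ran P$ with
\begin{equation}\label{pert}
\tn{Pe^{-itH_\kappa}P-e^{-ith_\kappa}}\leqslant C\kappa^2\,.
\end{equation}
If $HP=\lambda P$, then $F(z)=PV\bar P(z-H)^{-1}\bar PVP$ has a norm limit $F(\lambda+i0)$, and
\begin{equation}\label{fgr}
h_\kappa=\lambda+\kappa PVP+\kappa^2F(\lambda+i0)+O(|\kappa|^{7/3})\,.
\end{equation}
\end{thm}

The projection $P$ may belong to an eigenvalue of any multiplicity, to a band, or to dense point spectrum. The order $\kappa^2$ is optimal whenever $\bar PVP\neq0$, even for the supremum norm. The hypotheses include those of \cite{CGH} for $\nu\geqslant6$, with the Golden Rule condition and the simplicity of $\lambda$ omitted. In fact, if $P$ is the eigenprojection of $\lambda$, a compact $K$ may be replaced by $-c_0P$ after shrinking $\Delta$ and $\theta$, and $A^4P$ is bounded by \cite[Theorem 1.3]{CGH}. Two examples are given in Section \ref{sec4}.

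An exponential law determines each resonance up to a perturbation which is small compared with its own width. This extends \cite[Proposition 1.2]{CGH} to operators.

\begin{prop}\label{prop}
Let $e^{-ith}$ and $e^{-it\tilde h}$ be bounded semigroups on a Hilbert space, with $\|e^{-ith}-e^{-it\tilde h}\|\leqslant\delta\leqslant1/4$ for all $t\geqslant0$. Every eigenvalue $\mu$ of $h$ is an eigenvalue of $\tilde h+E$ for some $E$ with $\|E\|\leqslant8\delta|\Im\mu|$. In particular, $h$ and $\tilde h$ have the same real eigenvalues.
\end{prop}

Two limitations should be noted. Our remainders are uniformly small, but unlike the energy-localized remainder of \cite{CGH} they are not shown to decay in $t$. Also, we do not know whether (\ref{main}) holds with supremum norms throughout.

The proofs rest on two preliminary results. The first produces an exactly invariant subspace from an approximate one.

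\begin{thm}\label{thm5}
Let $T$ be an isometry of a Hilbert space $\mc K$ and $N\geqslant0$ a bounded operator with $T^*NT\leqslant N$. Suppose that $N$ has no spectrum in $(\ep^2,b^2)$, where $0<2\ep<b$, and let $\mc P$ be its spectral subspace for $[b^2,\infty)$. Then $T$ has a closed invariant subspace $\mc M$ such that
\[
\mc M+\mc P=\mc K\,,\qquad(\xi,N\xi)\leqslant4\ep^2\|\xi\|^2\quad(\xi\in\mc M)\,.
\]
\end{thm}

For $\dim\mc P<\infty$ this is the core of the Adamyan--Arov--Krein theorem \cite{AAK} in Treil's formulation \cite{Tr}. The use of wandering subspaces in an indefinite metric is due to Ball and Helton \cite{BH}. We need arbitrary $\mc P$ and an arbitrary isometry, and give a proof which uses no compactness.

The second result is a propagation estimate of a familiar kind \cite{JMP,HSS}, for dissipative operators as in \cite{Ro}. For a bounded operator $L$ we write $\|L\|_\nu=\sum_{k\leqslant\nu}\|\ad_A^{(k)}(L)\|$ if $s\mapsto e^{isA}Le^{-isA}$ is strongly $C^\nu$.

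\begin{thm}\label{thm6}
Let $\|L\|_\nu<\infty$, $\nu\geqslant2$, and $\Im L\leqslant0$. Let $w\geqslant0$ be a bounded Borel function of $A$, and suppose that for some $\beta,\vartheta>0$
\begin{equation}\label{dmourre}
i[\Re L,A]+\beta(w-\Im L)\geqslant\vartheta\,.
\end{equation}
Then, for $t\geqslant0$ and $b-a\geqslant-\vartheta t/4$,
\begin{equation}\label{propag}
\bigl\|1_{A\leqslant a}\,e^{-it(L-iw)}\,1_{A\geqslant b}\bigr\|\leqslant C(1+t+|b-a|)^{3/2-\nu}\,,
\end{equation}
where $C$ depends only on $\nu,\beta,\vartheta$ and a bound for $\|L\|_\nu$. If (\ref{dmourre}) holds up to a compact operator, then (\ref{propag}) holds for the essential norm.
\end{thm}

These two theorems are proved in Section \ref{sec2}. Theorems \ref{thm1} and \ref{thm2} follow in Section \ref{sec3}, and the remaining statements in Section \ref{sec4}.

\section{Proofs of the preliminary results}\label{sec2}

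The idea behind Theorem \ref{thm5} is to push the lower spectral subspace of $N$ forward by $T$ again and again, each time refilling the room left behind with one fixed subspace $\mc W$. The iterates of $\mc W$ span an invariant subspace. It may be too small, but what is missing has been pushed to infinity and can be recovered from the unitary part of $T$.

We need some elementary facts about indefinite forms, cf.\ \cite{Bo}. Let $Q$ be bounded and self-adjoint, and write $Q(\xi)=(\xi,Q\xi)$. We call a closed subspace \emph{positive} if $Q(\xi)\geqslant c\|\xi\|^2$ on it for some $c>0$, and \emph{negative} if it is positive for $-Q$. A \emph{splitting} is a pair $(\mc N,\mc P)$ of a negative and a positive subspace whose sum is the whole space.

\begin{lem}\label{lem1}
The sum of a negative and a positive subspace is direct and closed. If a splitting exists, $Q$ is invertible. If $(\mc N,\mc P)$ and $(\mc N',\mc P')$ are splittings, so is $(\mc N,\mc P')$.
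\end{lem}

\begin{proof}
For $n$ in a negative and $p$ in a positive subspace,
\[
\Re\bigl(p-n,Q(p+n)\bigr)=Q(p)-Q(n)\geqslant c(\|p\|^2+\|n\|^2)\,.
\]
Hence $\|Q(p+n)\|\geqslant c'(\|p\|+\|n\|)$, which gives the first two claims. If the third failed, there would be $\xi\neq0$ with $Q\xi\perp\mc N+\mc P'$. Writing $\xi=n+p$ in the first splitting, we get $Q(p)=Q(\xi)+Q(n)$, so $Q(\xi)>0$. Writing $\xi=n'+p'$ in the second, we get $Q(n')=Q(\xi)+Q(p')$, so $Q(\xi)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $Q=N-4\ep^2$ and $\mc N=\mc P^\perp$. Then $(\mc N,\mc P)$ is a splitting, and $-4\ep^2\leqslant Q\leqslant-3\ep^2$ on $\mc N$.

\emph{The subspace $\mc W$.} On $\widehat{\mc K}=\mc K\oplus\mc K$ let $\widehat Q=Q\oplus1$, and define $\widehat T:\mc K\to\widehat{\mc K}$ by
\[
\widehat T\xi=\bigl(T\xi,\,(N-T^*NT)^{1/2}\xi\bigr)\,.
\]
Then $\widehat T^*\widehat Q\widehat T=Q$. Hence $\Pi=\widehat TQ^{-1}\widehat T^*\widehat Q$ is a bounded idempotent with range $\widehat T\mc K$, and its kernel $\mc L$ is $\widehat Q$-orthogonal to this range. For $w\in\mc L$ we have $\|\widehat Qw\|^2=((1-\Pi)\widehat Qw,\widehat Qw)$, where $(1-\Pi)\widehat Qw\in\mc L$. This shows that the compression of $\widehat Q$ to $\mc L$ is bounded below, and so invertible. Let $\mc L_\pm$ be its positive and negative spectral subspaces. Denote the first component of $w$ by $w_1$, and put $\mc W=\{w_1:w\in\mc L_-\}$. For all $\xi\in\mc K$ and $w\in\mc L$,
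\begin{equation}\label{step}
Q(T\xi+w_1)\leqslant\widehat Q(\widehat T\xi+w)=Q(\xi)+\widehat Q(w)\,.
\end{equation}

We claim that if $(\mc N',\mc P)$ is a splitting, then so is $(T\mc N'+\mc W,\mc P)$. By (\ref{step}) the map $(\xi,w)\mapsto T\xi+w_1$ is bounded below on $\mc N'\oplus\mc L_-$, and its range is a negative subspace. Moreover,
\[
(\widehat T\mc N'+\mc L_-\,,\ \widehat T\mc P+\mc L_+)\qquad\text{and}\qquad(\mc N'\oplus0\,,\ \mc P\oplus\mc K)
\]
are splittings for $\widehat Q$. Lemma \ref{lem1} gives $\widehat T\mc N'+\mc L_-+(\mc P\oplus\mc K)=\widehat{\mc K}$, and the claim follows by taking first components.

Let $\mc W_k=\mc W+T\mc W+\cdots+T^{k-1}\mc W$. Iterating the claim and (\ref{step}), we obtain
\begin{gather}
\mc K=T^k\mc N+\mc W_k+\mc P\,,\label{iter1}\\
Q(T^k\xi+m)\leqslant Q(\xi)\,,\qquad(\xi\in\mc K,\ m\in\mc W_k)\,.\label{iter2}
\end{gather}

\emph{The unitary part.} On $\mc K_\infty=\bigcap_kT^k\mc K$ the operator $T$ is unitary. For $v\in\mc K_\infty$ the numbers $(T^{*j}v,NT^{*j}v)$ increase with $j$. Their limit is $(v,N_\infty v)$, where $N_\infty\geqslant0$ is a bounded operator on $\mc K_\infty$ commuting with $T$. Let $\mc U$ be its spectral subspace for $[0,4\ep^2]$. Then $T\mc U=\mc U$, and $Q\leqslant0$ on $\mc U$. We define $\mc M$ as the closure of $\mc U+\bigcup_k\mc W_k$. It is invariant under $T$, and $Q\leqslant0$ on $\mc M$ by (\ref{iter2}).

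\emph{Completeness.} The sum $\mc M+\mc P$ is closed, by Lemma \ref{lem1} applied to $N-\sigma^2$ with $2\ep<\sigma<b$. Let $\xi\perp\mc M+\mc P$, so that in particular $\xi\in\mc N$. Decompose $\xi=T^kn_k+m_k+p_k$ according to (\ref{iter1}). By (\ref{iter2}),
\[
-4\ep^2\|\xi\|^2\leqslant Q(\xi)+Q(p_k)=Q(\xi-p_k)\leqslant Q(n_k)\leqslant-3\ep^2\|n_k\|^2\,.
\]
Thus $\|n_k\|^2\leqslant\frac43\|\xi\|^2$, and along a subsequence $T^kn_k$ converges weakly to some $v\in\mc K_\infty$. Since $T^{*j}v$ is the weak limit of $T^{k-j}n_k$,
\[
(T^{*j}v,NT^{*j}v)\leqslant\sup_k\,(n_k,Nn_k)\leqslant\tfrac43\ep^2\|\xi\|^2\,.
\]
Therefore $\operatorname{dist}(v,\mc U)^2\leqslant(v,N_\infty v)/(4\ep^2)\leqslant\|\xi\|^2/3$. On the other hand $\|\xi\|^2=(\xi,T^kn_k)\to(\xi,v)$ and $\xi\perp\mc U$. Hence $\|\xi\|^2\leqslant\|\xi\|^2/\sqrt3$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
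Let $\phi$ be a function whose Fourier transform lies in $C_0^\infty$, normalized so that $\int\phi(r)r^jdr=\delta_{j0}$ for all $j$. It is entire and rapidly decreasing on horizontal lines, and $\int\phi(r-\zeta)r^jdr=\zeta^j$ for $\zeta\in\mathbb C$. For $\rho\geqslant1$ put
\[
L_\rho(\zeta)=\int\phi(r-\zeta)\,e^{irA/\rho}Le^{-irA/\rho}\,dr\,.
\]
This is entire in $\zeta$ and equals $e^{i\zeta A/\rho}L_\rho(0)e^{-i\zeta A/\rho}$ for real $\zeta$. Taylor's formula gives
\begin{equation}\label{taylor}
L_\rho(0)=L+O(\rho^{-\nu})\,,\qquad\Im L_\rho(i)=\Im L-\rho^{-1}i[\Re L,A]+O(\rho^{-2})\,.
\end{equation}
Since $w-\Im L\geqslant0$, it follows from (\ref{dmourre}) that $\Im(L_\rho(i)-iw)\leqslant-\vartheta/(2\rho)$ for large $\rho\geqslant\beta$. Analytic continuation in $\zeta$, between vectors of compact spectral support in $A$, yields
\[
1_{A\leqslant a}\,e^{-it(L_\rho(0)-iw)}1_{A\geqslant b}=\bigl(1_{A\leqslant a}e^{A/\rho}\bigr)\,e^{-it(L_\rho(i)-iw)}\bigl(e^{-A/\rho}1_{A\geqslant b}\bigr)\,.
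\]
The norm of this operator is at most $e^{-(b-a+\vartheta t/2)/\rho}$. By Duhamel's formula, replacing $L_\rho(0)$ by $L$ costs at most $e^{Ct\rho^{-\nu}}-1$.

Let $d=1+t+|b-a|$. We may assume that $d$ is large, since $e^{-it(L-iw)}$ is a contraction. Then $b-a+\vartheta t/2\geqslant cd$, and the choice $\rho=d^{1-1/(2\nu)}$ gives (\ref{propag}). If (\ref{dmourre}) holds up to a compact operator, the bound on $\Im(L_\rho(i)-iw)$ holds in the Calkin algebra, and the rest of the argument is unchanged.
\end{proof}

Applied to $L_\rho(0)$ instead of its exponential, the same argument shows that for any bounded $L$
\begin{equation}\label{offdiag}
\|1_{A\leqslant a}\,L\,1_{A\geqslant b}\|\leqslant C\|L\|_\nu(b-a)^{1/2-\nu}\,,\qquad(b-a\geqslant1)\,.
\end{equation}

\section{Construction of the semigroup}\label{sec3}

In the theory of Lax and Phillips \cite{LP} a semigroup is obtained by dividing out an invariant subspace of outgoing states, which never return. In our situation the decayed states do return, with a small amplitude, and they do not form an invariant subspace. We enlarge the state space so that the return amplitude becomes a bounded operator with a gap in its singular values. Theorem \ref{thm5} then provides the subspace to be divided out.

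\begin{proof}[Proof of Theorem \ref{thm1}, part b)]
Note that $M>1$. Choose representations by unitary groups,
\[
u(t)=B_1'U_1(t)B_1\,,\qquad\partial u(t,s)=B_2'U_2'(t)XU_2(s)B_2\,,
\]
with $\|B_1\|,\|B_1'\|\leqslant\sqrt M$, $\|B_2\|,\|B_2'\|\leqslant1$ and $\|X\|\leqslant\ep$. For $x\in\mc S$ and $t\geqslant0$ put
\begin{align*}
jx&=(B_1x,B_2x)\,,&T(t)&=U_1(t)\oplus U_2(t)\,,\\
j'x&=(B_1'^*x,B_2'^*x)\,,&T'(t)&=U_1(t)^*\oplus U_2'(t)^*\,.
\end{align*}
Let $\mc K$ and $\mc K'$ be the closed spans of the vectors $T(t)jx$ and $T'(t)j'x$, respectively. We regard $T(t)$ and $T'(t)$ as semigroups of isometries of these spaces. For $\xi=(\xi_1,\xi_2)\in\mc K$ and $\xi'=(\xi_1',\xi_2')\in\mc K'$ define $q:\mc K\to\mc S$, $q':\mc K'\to\mc S$ and $G:\mc K\to\mc K'$ by
\[
q\xi=B_1'\xi_1\,,\qquad q'\xi'=B_1^*\xi_1'\,,\qquad(\xi',G\xi)=(\xi_1',\xi_1)\,.
\]
Then $\|j\|,\|j'\|\leqslant\sqrt{2M}$, $\|q\|\leqslant\sqrt M$, and
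\begin{equation}\label{rel}
qT(t)j=u(t)\,,\qquad qj=1\,,\qquad q=j'^*G\,,\qquad GT(t)=T'(t)^*G\,.
\end{equation}
Furthermore
\begin{equation}\label{hankel}
(\xi',G\xi)=(q'\xi',q\xi)+(\xi_2',X\xi_2)\,.
\end{equation}
Indeed, for $\xi=T(s)jx$ and $\xi'=T'(t)j'y$ this is the matrix element between $y$ and $x$ of the identity $u(t+s)=u(t)u(s)+\partial u(t,s)$.

Since $qj=1$, the space $\mc K$ is the direct sum of the closed subspaces $\ker q$ and $j\mc S$. By (\ref{hankel}) and (\ref{rel}),
\[
\|G\xi\|\leqslant\ep\|\xi\|\quad(\xi\in\ker q)\,,\qquad\|jx\|\leqslant\|j\|\,\|j'^*Gjx\|\leqslant2M\|Gjx\|\,.
\]
Put $N=G^*G$ and $b=1/(2M)\geqslant4\ep$. The pair $(\ker q,j\mc S)$ is a splitting for $N-\sigma^2$ whenever $\ep<\sigma<b$. By Lemma \ref{lem1}, $N$ has no spectrum in $(\ep^2,b^2)$.

The Cayley transform $T=1-2\int_0^\infty e^{-t}T(t)\,dt$ is an isometry of $\mc K$, being the restriction of a unitary operator. Define $T'$ likewise. Then $GT=T'^*G$, whence $T^*NT\leqslant N$. Theorem \ref{thm5} yields a $T$-invariant subspace $\mc M$ on which $\|Gm\|\leqslant2\ep\|m\|$. It is invariant under the resolvent of the generator of $T(t)$ at one point. By repeated Neumann expansion this extends to the whole half-plane, so $\mc M$ is invariant under every $T(t)$. Both $(\mc M,\mc P)$ and $(\ker q,j\mc S)$ are splittings for $N-9\ep^2$. By Lemma \ref{lem1}, $\mc K$ is therefore the direct sum of $\mc M$ and $j\mc S$.

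Define the bounded map $\tilde q:\mc K\to\mc S$ by $\xi-j\tilde q\xi\in\mc M$, and set
\[
Z(t)=\tilde q\,T(t)j\,.
\]
The invariance of $\mc M=\ker\tilde q$ gives $\tilde qT(t)=Z(t)\tilde q$, so $Z$ is a semigroup.

To compare it with $u$, let $m=\xi-j\tilde q\xi$. Then $qm=(q-\tilde q)\xi$ and $m=\xi-jq\xi+jqm$. Hence
\[
\|qm\|\leqslant\|j'\|\,\|Gm\|\leqslant2\ep\sqrt{2M}\,(1+\sqrt2M)\|\xi\|+4\ep M\|qm\|\,.
\]
As $4\ep M\leqslant1/2$, the last term can be absorbed. Since $u(t)-Z(t)=(q-\tilde q)T(t)j$, we conclude that
\[
\tn{u-Z}\leqslant\|q-\tilde q\|\,\|j\|\leqslant8\ep M(1+\sqrt2M)\leqslant20M^2\ep\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, part a)]
The lower bound follows from
\begin{equation}\label{conv}
\partial u(t,s)=(u-Z)(t+s)-(u-Z)(t)\,u(s)-Z(t)\,(u-Z)(s)\,.
\end{equation}
If $\tn{\partial u}\geqslant1/30$, the upper bound holds with $Z=1$. Otherwise let $\delta>20\tn{\partial u}$. Part b), with $M$ close to $1$, gives a semigroup $Z$ with $\tn{u-Z}<\delta$.

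We make $Z$ contractive by Paulsen's renorming \cite{Pa}. Write $Z(t)=B'U(t)B$ with $\|B'\|=1$ and $\|B\|\leqslant1+\delta$. On the closed span $\mc K_0$ of the vectors $U(s)Bx$, $s\geqslant0$, we have $B'U(t)=Z(t)B'$. The quotient norm
\[
\|x\|_*=\min\{\|\xi\|:\xi\in\mc K_0,\ B'\xi=x\}
\]
is a Hilbert norm which $Z(t)$ does not increase, and $\|x\|\leqslant\|x\|_*\leqslant(1+\delta)\|x\|$. So $\|x\|_*=\|Sx\|$ for an operator $1\leqslant S\leqslant1+\delta$, and $Z'=SZS^{-1}$ is a contraction semigroup. From
\[
Z-Z'=(S^{-1}-1)Z'+S^{-1}Z'(S-1)
\]
we get $\tn{Z-Z'}\leqslant2\delta$. Thus $\tn{u-Z'}\leqslant3\delta$.
\end{proof}

Next we bound the regeneration amplitude for an equation with memory. We write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$.

\begin{lem}\label{lem2}
Let $Z_0$ be a semigroup and $\Sigma$ a strongly continuous family of bounded operators on $\mc S$. If $\tn u<\infty$ and
\begin{equation}\label{volt}
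u=Z_0-Z_0*\Sigma*u\,,
\end{equation}
then $\tn{\partial u}\leqslant4\tn u^2\int_0^\infty t\|\Sigma(t)\|\,dt$.
\end{lem}

\begin{proof}
Fix $s$ and let $f(a)=\int_0^s\Sigma(a+b)u(s-b)\,db$. By (\ref{volt}), both $y(t)=u(t+s)$ and $y(t)=u(t)u(s)-(u*f)(t)$ solve
\[
y+Z_0*\Sigma*y=Z_0\,u(s)-Z_0*f\,.
\]
They agree by Gronwall's lemma, so that
\begin{equation}\label{regen}
\partial u(t,s)=-\int_0^tda\int_0^sdb\ u(t-a)\,\Sigma(a+b)\,u(s-b)\,.
\end{equation}
Let $\omega(b)=\int_b^\infty\|\Sigma(t)\|\,dt$. We may assume that $\eta=\int_0^\infty\omega=\int_0^\infty t\|\Sigma(t)\|\,dt$ is finite. On $\mc Y=L^2((0,\infty),\omega\,db;\mc S)$ the form
\[
(\psi',X\psi)_{\mc Y}=-\int_0^\infty\!\!\int_0^\infty\bigl(\psi'(a),\Sigma(a+b)\psi(b)\bigr)\,da\,db
\]
defines an operator with $\|X\|\leqslant1$, by the Cauchy--Schwarz inequality. Define $g(s):\mc S\to\mc Y$ by $(g(s)x)(b)=1_{b\leqslant s}\,u(s-b)x$, and define $g'(t)$ in the same way from $u^*$. Then (\ref{regen}) reads $\partial u(t,s)=g'(t)^*Xg(s)$.

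It remains to show that $\tn g$ and $\tn{g'}$ are at most $2\tn u\sqrt\eta$. Write $u(t)=B'U(t)B$ with a unitary group $U$, and let $(J\xi)(b)=B'U(-b)\xi$. Then $J$ maps into $\mc Y$ with $\|J\|\leqslant\|B'\|\sqrt\eta$. The shift $(S(s)\psi)(b)=1_{b>s}\psi(b-s)$ is a contraction semigroup on $\mc Y$, because $\omega$ is non-increasing. Finally
\[
g(s)=JU(s)B-S(s)JB\,,
\]
which gives the bound for $g$. The same argument applies to $g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Duhamel's formula, $\bar Pe^{-itH}P=-i\,e^{-itH_0}*Vu$. Inserting this into Duhamel's formula for $u$ gives (\ref{volt}) with $Z_0(t)=e^{-itH_0}P$. By Lemma \ref{lem2}, the infimum in (\ref{main}) is at most $240\int_0^\infty t\|\Sigma(t)\|\,dt$. This proves (\ref{markov}) if the integral is positive. If it vanishes, then $V=0$ and $u$ is itself a semigroup.
\end{proof}

\section{Decay laws from Mourre's inequality}\label{sec4}

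We use a standard consequence of Condition \ref{con} a), see \cite[Ch.~6]{ABG} and \cite{HSS}. For $f\in C_0^\infty(\mathbb R)$, and with $\nu=4$ and $V$ as in Theorem \ref{thm4} in the second estimate,
\begin{equation}\label{hs}
\|f(H)\|_\nu\leqslant C\,,\qquad\|f(H_\kappa)-f(H)\|_\nu\leqslant C|\kappa|\,.
\end{equation}
The constants depend only on $f$ and the relative bounds. This is seen from the Helffer--Sj\"ostrand formula, since the commutators of a resolvent with $A$ are sums of products of resolvents and of the $\ad_A^{(k)}(H_\kappa)$.

Put $L_0=\ell(H)$ and $\Gamma=-\Im L_0=1-\varphi_1(H)$. The absorption at distant energies turns (\ref{mourre}) into a global inequality.

\begin{lem}\label{lem3}
There is a constant $\beta$, depending only on $\theta$ and on bounds for $\|K\|$ and $\|L_0\|_1$, such that
\begin{equation}\label{global}
i[\Re L_0,A]+\beta\Gamma\geqslant\tfrac78\theta+K\,.
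\end{equation}
\end{lem}

\begin{proof}
Let $Y=i[\Re L_0,A]-\theta-K$. Since $(\Re L_0-H)\varphi_1(H)=0$, the commutators of $\Re L_0$ and of $H$ with $A$ agree between two factors $\varphi_1(H)$. So (\ref{mourre}) gives $(1-\Gamma)Y(1-\Gamma)\geqslant0$. Using $0\leqslant\Gamma\leqslant1$, we obtain
\[
(\psi,Y\psi)\geqslant-2\|Y\|\,\|\Gamma\psi\|\,\|\psi\|\geqslant-\tfrac\theta8\|\psi\|^2-\tfrac8\theta\|Y\|^2(\psi,\Gamma\psi)\,.\qedhere
\]
\end{proof}

To prove Theorem \ref{thm3} we glue the true dynamics in the interaction region to an absorbing dynamics outside, in the manner of \cite{DV}. The result is not a semigroup, but it solves an equation with a very small memory kernel.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\chi=\chi_{R/2}$ and $W=1-\chi_R$. Define
\[
L_1=L_0-i\chi\,,\qquad L_2=L_0-i\chi-iW\,,\qquad L_3=L_0-iW\,,
\]
and put $U_j(t)=e^{-itL_j}$ and $m_j=\chi U_j\chi$. The assumption on $R$ implies $K\geqslant-\|K\|\chi-\theta/4$. By (\ref{global}), Theorem \ref{thm6} applies to $L_0$ with $\vartheta=\theta/2$, both for $w=\chi$ and for $w=\chi+W$. With $t_0=8R/\vartheta$ it gives
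\begin{equation}\label{decay}
\|\chi_RU_j(t)\chi_R\|\leqslant Ct^{3/2-\nu}\,,\qquad(t\geqslant t_0,\ j=1,2)\,.
\end{equation}
Throughout, $R_0$ is taken large.

\emph{Step 1: $U_2$ is exponentially stable.} Let $\|\psi\|=1$. Since $\Im L_2\leqslant-W$, we have $\int_0^\infty\|WU_2(t)\psi\|^2dt\leqslant1/2$. Hence there are $t_1\in[0,t_0]$ and $t_2\in[2t_0,3t_0]$ with $\|WU_2(t_i)\psi\|\leqslant(2t_0)^{-1/2}$. By (\ref{decay}),
\[
\|U_2(3t_0)\psi\|\leqslant\|U_2(t_2)\psi\|\leqslant\|\chi_RU_2(t_2-t_1)\chi_R\|+2(2t_0)^{-1/2}\leqslant\tfrac12\,.
\]
So $\tau=\int_0^\infty\|U_2(t)\|\,dt\leqslant6t_0$. If $f(t)=B'U(t)B$ with a unitary group $U$, then
\[
(U_2*f)(t)=YU(t)B-U_2(t)YB\,,\qquad Y=\int_0^\infty U_2(r)B'U(-r)\,dr\,.
\]
From this and the adjoint formula,
\begin{equation}\label{convol}
\tn{U_2*f}\leqslant2\tau\tn f\,,\qquad\tn{f*U_2}\leqslant2\tau\tn f\,.
\end{equation}

\emph{Step 2: the outer absorber is almost invisible.} Let $D=m_1-m_2=\chi U_1*WU_2\chi$, and split $W=1_{A>R}+1_{A<-R}$. By Theorem \ref{thm6},
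\[
\|\chi U_1(t)1_{A>R}\|+\|1_{A<-R}U_2(t)\chi\|\leqslant C(R+t)^{3/2-\nu}\,.
\]
Hence $\|D(t)\|\leqslant CR^{5/2-\nu}$ for all $t$. Using (\ref{decay}) for $t\geqslant t_0$, we find $\int_0^\infty(1+t)\|D(t)\|\,dt\leqslant CR^{9/2-\nu}$. This weighted norm is submultiplicative under convolution. Therefore $\Sigma=-(D+D*D+\cdots)$ is continuous and satisfies
\begin{equation}\label{small}
\int_0^\infty(1+t)\|\Sigma(t)\|\,dt\leqslant CR^{9/2-\nu}\,.
\end{equation}

\emph{Step 3: gluing.} Define
\[
v=\chi U_2+m_0*U_2\,,\qquad u=U_2+U_2*v\,.
\]
Then $u(0)=1$, and $\tn u\leqslant CR^2$ by (\ref{convol}). Duhamel's formula gives
\[
m_0=m_1+m_1*m_0=m_1+m_0*m_1\,.
\]
The first identity implies $v=\chi U_2+m_1*v$. Since $v=\chi v$, we also have $\chi u=\chi U_2+m_2*v$. Thus $v=\chi u+D*v$, that is, $v=\chi u-\Sigma*u$. Consequently
\begin{equation}\label{ode}
\frac{du}{dt}=-iL_2u+v=-iL_3u-\Sigma*u\,,
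\end{equation}
which is (\ref{volt}) with $Z_0=U_3$. The second identity implies $v\chi=m_2+m_0*m_2=m_0-D-m_0*D$. Hence
\begin{equation}\label{close}
\|\chi(u-U_0)(t)\chi\|=\|(\Sigma*u\chi-D-m_0*D)(t)\|\leqslant CR^{13/2-\nu}\,.
\end{equation}

\emph{Step 4: the semigroup.} By Lemma \ref{lem2} and (\ref{small}), $\tn{\partial u}\leqslant CR^{17/2-\nu}$. Theorem \ref{thm1} b) applies with $M=CR^2$ and yields a semigroup $Z(t)=e^{-ith}$ with
\begin{equation}\label{uz}
\tn{u-Z}\leqslant CR^{25/2-\nu}\leqslant CR^{-n-1/2}\,.
\end{equation}
In particular $\|Z(t)\|\leqslant CR^2$. Now $e^{-itH}g(H)=U_0(t)g(H)$, and (\ref{offdiag}) with its adjoint gives $\|(1-\chi)g(H)\chi_{R/4}\|\leqslant CR^{1/2-\nu}$. Together with (\ref{close}) and (\ref{uz}), this proves (\ref{dyn}).

By (\ref{ode}), $\int_0^\infty e^{-t}u(t)\,dt$ is the inverse of $1+iL_3+\int_0^\infty e^{-t}\Sigma(t)\,dt$, an operator of norm at most $C$. By (\ref{uz}) this inverse differs from $(1+ih)^{-1}$ by $O(R^{-n-1/2})$. A Neumann series shows that $h$ is bounded and that $\|h-L_3\|\leqslant CR^{-n-1/2}$. This proves (\ref{gen}).

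\emph{Step 5: compact $K$.} Here $\|K(1-\chi_{R/2})\|\to0$ as $R\to\infty$. By (\ref{global}), inequality (\ref{dmourre}) holds for $L_0$ and $w=W$ up to a compact operator. So (\ref{decay}) holds for $j=3$ in the essential norm. The argument of Step 1, carried out in a faithful representation of the Calkin algebra, gives $\|U_3(3t_0)\|_{\rm ess}\leqslant1/2$. Since $t_0\|h-L_3\|\leqslant CR^{-1/2}$, we get $\|Z(3t_0)\|_{\rm ess}\leqslant3/4$. Hence $h-z$ is Fredholm for $\Im z>-\log(4/3)/(3t_0)$. It is invertible for $\Im z>0$, and $h$ is bounded. The analytic Fredholm theorem gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The boundedness of $A^4P$ implies $\|P\|_4<\infty$. Put
\[
\Lambda_\kappa=\ell(H_\kappa)\,,\qquad\Lambda'_\kappa=\bar P\Lambda_\kappa\bar P-iP\,.
\]
Then $\Im\Lambda'_\kappa\leqslant0$ and $-\Im\Lambda'_0=\Gamma+P$. Moreover $\Re\Lambda'_0$ differs from $\Re L_0$ by $P(\Re L_0)P$, whose commutator with $A$ vanishes between two factors $\bar P$. By (\ref{global}),
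\[
\bar P\bigl(i[\Re\Lambda'_0,A]+\beta\Gamma-\tfrac78\theta\bigr)\bar P\geqslant0\,.
\]
We remove the factors $\bar P$ as in the proof of Lemma \ref{lem3}, with $P$ in place of $\Gamma$. This gives $i[\Re\Lambda'_0,A]-\beta'\Im\Lambda'_0\geqslant\frac34\theta$ for some $\beta'$. By (\ref{hs}), $\Lambda'_\kappa$ satisfies (\ref{dmourre}) with $w=0$ and $\vartheta=\theta/2$ for small $\kappa$.

Let $\langle A\rangle=(1+A^2)^{1/2}$. Splitting the weights at $|A|=\vartheta t/8$ and using (\ref{propag}), we obtain
\[
\|\langle A\rangle^{-3}e^{-it\Lambda'_\kappa}\langle A\rangle^{-3}\|\leqslant C(1+t)^{-5/2}\,.
\]
Since $\bar P\Lambda_\kappa P=\bar P(\Lambda_\kappa-\Lambda_0)P$, we have $\|\langle A\rangle^3\bar P\Lambda_\kappa P\|\leqslant C|\kappa|$ by (\ref{hs}), and likewise for $\Lambda_\kappa^*$. The function $u(t)=Pe^{-it\Lambda_\kappa}P$ has $\tn u=1$ and solves (\ref{volt}) with
\[
Z_0(t)=e^{-itP\Lambda_\kappa P}\,,\qquad\Sigma(t)=P\Lambda_\kappa\bar P\,e^{-it\Lambda'_\kappa}\,\bar P\Lambda_\kappa P\,.
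\]
Thus $\|\Sigma(t)\|\leqslant C\kappa^2(1+t)^{-5/2}$. Lemma \ref{lem2} and Theorem \ref{thm1} a) give a contraction semigroup with $\tn{u-e^{-ith_\kappa}}\leqslant C\kappa^2$.

Let $\gamma=1-\varphi_0$. As $\ell(x)=x$ on the support of $\varphi_0$,
\[
Pe^{-itH_\kappa}P-u(t)=P\gamma(H_\kappa)\bigl(e^{-itH_\kappa}-e^{-it\Lambda_\kappa}\bigr)\gamma(H_\kappa)P\,.
\]
Here $\|\gamma(H_\kappa)P\|\leqslant C|\kappa|$, because $\gamma(H)P=0$. This proves (\ref{pert}).

Now let $HP=\lambda P$ and $z=\lambda+i\eta$ with $0<|\kappa|\leqslant\eta\leqslant1$. By the Feshbach formula, $P(H_\kappa-z)^{-1}P$ is the inverse of
\[
\Phi=\lambda-z+\kappa PVP+\kappa^2PV\bar P(z-\bar PH_\kappa\bar P)^{-1}\bar PVP\,,
\]
and $\|\Phi\|\leqslant C\eta$. The Laplace transform of (\ref{pert}) gives $\|\Phi^{-1}-(h_\kappa-z)^{-1}\|\leqslant C\kappa^2/\eta$. Hence $h_\kappa$ is bounded and $\|h_\kappa-z-\Phi\|\leqslant C\kappa^2\eta$. By the resolvent identity,
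\[
\kappa^{-2}(h_\kappa-\lambda-\kappa PVP)=F(\lambda+i\eta)+O(\eta+|\kappa|\eta^{-2})\,.
\]
Comparing two values of $\eta$ and letting $\kappa\to0$ shows that $F(\lambda+i\eta)=F(\lambda+i0)+O(\eta)$. The choice $\eta=|\kappa|^{1/3}$ gives (\ref{fgr}).
\end{proof}

\rem For $u_\kappa(t)=Pe^{-itH_\kappa}P$ and fixed $t$, the operator $\kappa^{-2}\partial u_\kappa(t,t)$ has a strong limit as $\kappa\to0$. By Duhamel's formula this limit is $-t^2PV\bar PVP+o(t^2)$ for small $t$. If $\bar PVP\neq0$, then (\ref{conv}) shows that $\sup_t\|u_\kappa(t)-Z(t)\|\geqslant c\kappa^2$ for every contraction semigroup $Z$ and small $\kappa$. This is the optimality asserted in Section \ref{sec1}.

\medskip

We verify the hypotheses in two examples.

\emph{Landau levels.} Let $H=H_\perp\otimes1+1\otimes H_3$ on $L^2(\mathbb R^3)$, where $H_\perp$ is the Landau Hamiltonian with levels $e_0<e_1<\cdots$ and $H_3=-\partial_3^2+v(x_3)$, with real $v\in C_0^\infty$. Let $\lambda>e_0$ be an eigenvalue of $H$ which is not a Landau level. It is embedded, and its eigenprojection $P$ has infinite rank. Let $A$ generate the dilations of $x_3$. Only finitely many levels $e_q$ contribute at energies near $\lambda$. The usual Mourre estimates for $H_3$ at the energies $\lambda-e_q\neq0$ therefore give (\ref{mourre}) with $K=-c_0P$ on a small interval. The eigenfunctions of $H_3$ are Schwartz functions, so $A^4P$ is bounded. Theorem \ref{thm4} thus applies to every real potential $V$ for which $(x_3\partial_3)^kV$, $k\leqslant4$, are bounded. It may be periodic or disordered in the transverse directions. The decay law of \cite{ABBFR} requires axial symmetry and the Golden Rule condition.

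\emph{Arbitrary trapping.} Let $H=-\hbar^2\nabla^2+v(x)$ on $L^2(\mathbb R^d;\mathbb C^m)$, where $v$ is a Hermitian matrix with $|\partial^\alpha v|\leqslant C_\alpha\langle x\rangle^{-\mu-|\alpha|}$, $\mu>0$. Let $A=-\frac i2(x\cdot\nabla+\nabla\cdot x)$ and $\theta=\inf\Delta>0$. The relative bounds of the commutators are uniform in $\hbar\leqslant1$, and $i[H,A]=2H-2v-x\cdot\nabla v$. So (\ref{mourre}) holds with the compact operator $K=-Cf(H)\zeta(x)^2f(H)$, where $f,\zeta\in C_0^\infty$ equal $1$ on $\Delta$ and on a large ball, respectively. Since $\|AK\|\leqslant C/\hbar$, Theorem \ref{thm3} applies with $R=C'/\hbar$ and gives an error $O(\hbar^n)$ for any $n$. For scalar $v$, an approximation of the same accuracy by a truncated potential is known from \cite{BMR}.

\medskip

It remains to prove the uniqueness statement, which is independent of the other results.

\begin{proof}[Proof of Proposition \ref{prop}]
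Let $hx=\mu x$ with $\|x\|=1$, and let $\gamma=-\Im\mu\geqslant0$. If $\gamma=0$, the time averages of $e^{i\mu t}e^{-it\tilde h}x$ converge by the mean ergodic theorem. The limit lies within $\delta$ of $x$, so it is an eigenvector of $\tilde h$ with eigenvalue $\mu$.

If $\gamma>0$, let $y=(\tilde h-\bar\mu)^{-1}x$. Taking Laplace transforms gives $\|y-(\mu-\bar\mu)^{-1}x\|\leqslant\delta/\gamma$. Hence $\|y\|\geqslant1/(4\gamma)$ and
\[
\|(\tilde h-\mu)y\|=\|x-(\mu-\bar\mu)y\|\leqslant2\delta\leqslant8\delta\gamma\|y\|\,.
\]
The operator $E=-\|y\|^{-2}(y,\cdot)\,(\tilde h-\mu)y$ has the required properties.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAK} V.M. Adamyan, D.Z. Arov, M.G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem. Math. USSR Sb. 15 (1971), 31--73.
\bibitem{ABG} W.O. Amrein, A. Boutet de Monvel, V. Georgescu, \emph{$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}. Birkh\"auser, 1996.
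\bibitem{ABBFR} M.A. Astaburuaga, Ph. Briet, V. Bruneau, C. Fern\'andez, G. Raikov, Dynamical resonances and SSF singularities for a magnetic Schr\"odinger operator. arXiv:0710.0502.
\bibitem{BH} J.A. Ball, J.W. Helton, A Beurling--Lax theorem for the Lie group $U(m,n)$ which contains most classical interpolation theory. J. Operator Theory 9 (1983), 107--142.
\bibitem{Bo} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}. Springer, 1974.
\bibitem{BMR} J.-F. Bony, L. Michel, T. Ramond, Applications of resonance theory without analyticity assumption. arXiv:1912.02091.
\bibitem{CGH} L. Cattaneo, G.M. Graf, W. Hunziker, A general resonance theory based on Mourre's inequality. Ann. Henri Poincar\'e 7 (2006), 583--601; arXiv:math-ph/0507063.
\bibitem{CJN} H.D. Cornean, A. Jensen, G. Nenciu, Metastable states when the Fermi Golden Rule constant vanishes. Commun. Math. Phys. 334 (2015), 1189--1218.
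\bibitem{DV} K. Datchev, A. Vasy, Gluing semiclassical resolvent estimates via propagation of singularities. arXiv:1008.3964.
\bibitem{Da} E.B. Davies, Markovian master equations, I and II. Commun. Math. Phys. 39 (1974), 91--110; Math. Ann. 219 (1976), 147--158.
\bibitem{Ex} P. Exner, \emph{Open Quantum Systems and Feynman Integrals}. Reidel, 1985.
\bibitem{FGR} L. Fonda, G.C. Ghirardi, A. Rimini, Decay theory of unstable quantum systems. Rep. Prog. Phys. 41 (1978), 587--631.
\bibitem{Hu} W. Hunziker, Resonances, metastable states and exponential decay laws in perturbation theory. Commun. Math. Phys. 132 (1990), 177--188.
\bibitem{HSS} W. Hunziker, I.M. Sigal, A. Soffer, Minimal escape velocities. Comm. Partial Differential Equations 24 (1999), 2279--2295.
\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory. Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.
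\bibitem{JN1} A. Jensen, G. Nenciu, The Fermi Golden Rule and its form at thresholds in odd dimensions. Commun. Math. Phys. 261 (2006), 693--727.
\bibitem{JN2} A. Jensen, G. Nenciu, On the Fermi Golden Rule: degenerate eigenvalues. In \emph{Perspectives in Operator Algebras and Mathematical Physics}, Theta, 2008, 91--103.
\bibitem{Jo} B.E. Johnson, Approximately multiplicative maps between Banach algebras. J. London Math. Soc. 37 (1988), 294--316.
\bibitem{Ka} D. Kazhdan, On $\ep$-representations. Israel J. Math. 43 (1982), 315--323.
\bibitem{KM} M. K\"onenberg, M. Merkli, On the irreversible dynamics emerging from quantum resonances. arXiv:1503.02972.
\bibitem{LP} P.D. Lax, R.S. Phillips, \emph{Scattering Theory}. Academic Press, 1967.
\bibitem{MRS} A. Martinez, T. Ramond, J. Sj\"ostrand, Resonances for non-analytic potentials. arXiv:0805.1596.
\bibitem{MS} M. Merkli, I.M. Sigal, A time-dependent theory of quantum resonances. Commun. Math. Phys. 201 (1999), 549--576.
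\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators. Commun. Math. Phys. 78 (1981), 391--408.
\bibitem{Or} A. Orth, Quantum mechanical resonance and limiting absorption: the many body problem. Commun. Math. Phys. 126 (1990), 559--573.
\bibitem{Pa} V.I. Paulsen, Completely bounded homomorphisms of operator algebras. Proc. Amer. Math. Soc. 92 (1984), 225--228.
\bibitem{Ro} J. Royer, Limiting absorption principle for the dissipative Helmholtz equation. Comm. Partial Differential Equations 35 (2010), 1458--1489.
\bibitem{SW} A. Soffer, M.I. Weinstein, Time dependent resonance theory. Geom. Funct. Anal. 8 (1998), 1086--1128.
\bibitem{St} P. Stefanov, Approximating resonances with the complex absorbing potential method. arXiv:math-ph/0409020.
\bibitem{SF} B. Sz.-Nagy, C. Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}. North-Holland, 1970.
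\bibitem{Tr} S.R. Treil, The Adamyan--Arov--Krein theorem: a vector version. Zap. Nauchn. Sem. LOMI 141 (1985), 56--71.
\end{thebibliography}

\end{document}
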